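# Scattering beyond the ground-state energy for the non-radial energy-critical inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guzmán and Murphy proved scattering below the ground state for $i\partial_tu+\Delta u+|x|^{-1}|u|^2u=0$ on $\mathbb R^3$. We extend the scattering theory to non-radial $\dot H^1$ data with energy slightly above that of the ground state, by proving a no-return estimate. We also determine the sharp growth of their space-time bound. The results hold for the energy-critical equation with coefficient $|x|^{-b}$ for all $d\ge3$ and all $0<b<2$, including the range $d=3$, $3/2\le b<2$.

## 1. Introduction

Let $d\ge3$, $0<b<2$, $p=\frac{4-2b}{d-2}$, $r=p+2$ and $q=\frac{2(d+2)}{d-2}$. We study
$$i\partial_tu+\Delta u+\mu|x|^{-b}|u|^pu=0,\qquad u(0)=u_0\in\dot H^1(\mathbb R^d).\tag{1}$$
We take $\mu=1$ (focusing) unless stated otherwise. Write
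$$\|f\|=\|\nabla f\|_2,\qquad P(f)=\int|x|^{-b}|f|^r,\qquad E(f)=\tfrac12\|f\|^2-\tfrac\mu rP(f),$$
$$K(f)=\|f\|^2-P(f),\qquad S_I(u)=\int_I\!\int|u|^q\,dx\,dt.$$
A *solution* is a distributional solution in $C(I;\dot H^1)$, and $(T_-,T_+)$ is its maximal lifespan. It *scatters forward* if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\infty$.

The ground state is the stationary solution
$$Q(x)=\Big(1+\frac{|x|^{2-b}}{(d-2)(d-b)}\Big)^{-\frac{d-2}{2-b}},\qquad k:=\|Q\|^2=P(Q).$$
Let $\mathcal M=\{e^{i\vartheta}\lambda^{-(d-2)/2}Q(\cdot/\lambda)\}$, where $\lambda$ is called the scale, and let $\rho(f)=\operatorname{dist}_{\dot H^1}(f,\mathcal M)$.

### Previous results

**Below the threshold.** Suppose $E(u_0)<E(Q)$ and $\|u_0\|<\|Q\|$. After radial results of Cho, Hong and Lee, Guzmán and Murphy [GM] proved scattering for $d=3$, $b=1$, with $S_{\mathbb R}(u)\le C(E)$ for an unspecified function $C$. Guzmán–Xu [GX], Park [Pa] and Liu–Zhang (see [LYZ, Theorem 1.1]) extended scattering, reaching $d\ge3$, $0<b<\min(2,d/2)$. The defocusing problem is solved in the same range [Pa, YZL]. For $d=3$ and $3/2\le b<11/6$, Lee [Le] obtained local and small-data results.

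**At the threshold.** Solutions with $E=E(Q)$ were classified by Liu–Yang–Zhang [LYZ] for $3\le d\le5$, $b<1-\frac12(d-4)^2$, and by Campos–Farah–Murphy [CFM] for $d=3$, $b=1$. Both assume radial symmetry when $\|u_0\|>\|Q\|$.

**Above the threshold.** For $b=0$, $d=3$ and radial data, Nakanishi–Roy [NR] classified the dynamics slightly above the ground-state energy, following Nakanishi–Schlag [NS]. I know of no such result for $b>0$.

### New results

One part of the main theorem uses the following hypothesis on a time interval.

> **(H$_A$)** At least one of the following holds: $b\ge4/d$; $u$ is radial; $\sup_t\|u(t)\|\le A$.

**Theorem 1 (beyond the threshold).** There are $\varepsilon,C>0$, depending only on $d$ and $b$, with the following property. Let $E(u_0)\le E(Q)+\varepsilon$ and put $\kappa=(E(u_0)-E(Q))_+^{1/2}$.

* **(a)** If $\|u_0\|<\|Q\|-C\kappa$, then $u$ scatters in at least one time direction. If also $E(u_0)<E(Q)$, it scatters in both.
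* **(b)** If $\liminf_{t\to T_+}\|u(t)\|<\|Q\|-C\kappa$, then $u$ scatters forward.
* **(c)** Assume (H$_A$) on $[0,T_+)$, and allow $\varepsilon,C$ to depend on $A$. Then $u$ scatters forward, or $\limsup_{t\to T_+}\rho(u(t))\le C\kappa$, or $T_+<\infty$.

"One direction" in (a) cannot be improved: the solution $W^-$ of [CFM] has $\kappa=0$ and converges to $Q$ as $t\to+\infty$.

**Theorem 2 (all $b<2$, arbitrary energy).** For $\mu=\pm1$, each $u_0\in\dot H^1$ generates a unique maximal solution, and its energy is conserved. If $\mu=1$, $E(u)\le E_0$ and $\sup_IP(u(t))\le k-\delta$ with $\delta>0$, then $S_I(u)\le C(E_0,\delta)$. If moreover $I=[t_*,T_+)$, then $u$ scatters forward. If $\mu=-1$, every solution is global and scatters in both directions, with $S_{\mathbb R}(u)\le C(E(u))$.

**Theorem 3 (sharp space-time bound).** As $\epsilon\to0^+$,
$$\sup\{S_{\mathbb R}(u):\ E(u_0)\le E(Q)-\epsilon,\ \|u_0\|<\|Q\|\}\asymp\log(1/\epsilon).$$

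To my knowledge, Theorem 1 for $E>E(Q)$ and Theorem 3 are new for every $(d,b)$, including the equation of [GM]. Theorem 2 closes the remaining range of $b$. For $b=0$, logarithmic growth was found by Duyckaerts–Merle [DM] in the radial case, and potential-energy criteria appear in [DR]. We do not describe the trapped solutions in (c) further, and we do not remove (H$_A$) from (c).

The proofs use neither profile decompositions nor modulation equations. We use time differences in place of spatial derivatives, an idea going back to Kato and Pecher [Pe]. Every concentration of the solution is traced back, through a chain of earlier ones, to a concentration of the free evolution. Bounding the length of these chains by the method of Bourgain [Bo] and Tao [Ta] gives Theorem 2. The same chains supply the lower bound needed in the no-return argument.

## 2. Preliminaries and local theory

Let $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. Put
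$$\gamma=\frac br=\frac dr-\frac{d-2}2\in(0,1),\qquad\sigma=\frac\gamma2.$$
The operators $\Pi_N,\Pi_{\le N},\Pi_{>N}$ are the usual Littlewood–Paley projections. Balls $B_R$ are centred at the origin.

We use the Hölder, Sobolev and Hardy–Littlewood–Sobolev inequalities in Lorentz spaces. Set $X=L^{2^*,2}\supset\dot H^1$ and $X'=L^{2_*,2}\subset\dot H^{-1}$, and let $[U]=\sup_{\tau>0}\tau|\{|U|>\tau\}|^{2/d}$. With $U_f=|x|^{-b}|f|^p$ and $F(f)=U_ff$,
$$\|Ug\|_{X'}\lesssim[U]\|g\|_X,\qquad[U_f]\lesssim\|f\|^p,\qquad|F(f)-F(g)|\lesssim(U_f+U_g)|f-g|.\tag2$$
The endpoint Strichartz estimate [KT] reads
$$\|w\|_{L^\infty L^2\cap L^2X}\lesssim\|w(t_0)\|_2+\|(i\partial_t+\Delta)w\|_{L^1L^2+L^2X'}.\tag3$$

We use two known facts about $Q$.

* **Sharp inequality** [Lb, Ln]. We have $P(f)/k\le(\|f\|^2/k)^{r/2}$. If $\|f_n\|^2\to k$ and $P(f_n)\to k$, then $\rho(f_n)\to0$.
* **Nondegeneracy** (see [Ro]). The problem $-\Delta\phi=\zeta U_Q\phi$ in real $\dot H^1$ has discrete spectrum. Its first two eigenvalues are $1$ and $p+1$. Both are simple, with eigenfunctions $Q$ and $\Lambda Q=\frac{d-2}2Q+x\cdot\nabla Q$.

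We measure concentration by
$$m(f,R)=R^{-\gamma}\|f\|_{L^r(B_R)}.$$
It satisfies $m(f,R)\lesssim\|f\|_{2^*}$ and $m(f,R)^r\le\int_{B_R}|x|^{-b}|f|^r$.

If a weak solution of (1), or a free solution, satisfies $\|u(t)\|\le A$, then $\partial_tu$ is bounded in $\dot H^{-1}$. Interpolation gives
$$\|u(t)-u(s)\|_2\lesssim_A|t-s|^{1/2},\qquad|m(u(t),R)-m(u(s),R)|\lesssim_A\Big(\frac{|t-s|}{R^2}\Big)^{\gamma/2}.\tag4$$

Fix a small $\varepsilon_*=\varepsilon_*(d,b)>0$. For $\omega\ge0$, call $f$ **$\omega$-tame** if $[U_f1_{\{U_f>\omega\}}]\le\varepsilon_*$.

**Lemma 4.**

(i) Let $v_1,v_2\in L^\infty(J;\dot H^1)$ be $\omega$-tame at almost every time. Suppose $w=v_1-v_2\in C(J;L^2)$ solves $(i\partial_t+\Delta)w=-\mu(F(v_1)-F(v_2))+G$. Then, for $t_0\in J$,
$$\|w\|_{L^\infty L^2\cap L^2X}\lesssim e^{C\omega|J|}\big(\|w(t_0)\|_2+\|G\|_{L^1L^2+L^2X'}\big).$$
If $\omega=0$, then $J$ may be unbounded and the exponential is omitted.

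(ii) There is $\eta_*=\eta_*(d,b)>0$ such that, for each $f\in\dot H^1$, all $g$ with $\|g-f\|\le\eta_*$ are $\omega$-tame for a single $\omega=\omega(f)$.

(iii) For each $A$ there are $\eta_1,C>0$ such that the following holds. If $\|f\|\le A$ and $m(f,R)<\eta_1$ for all $R<R_0\le\infty$, then $f$ is $CR_0^{-2}$-tame.

*Proof.* (i) Apply (2) and (3) on bounded intervals of length at most $c/\omega$, absorb the potential terms, and iterate.

(ii) Write $g=f_0+h$, with $f_0$ a fixed bounded function and $\|h\|\le2\eta_*$. Then $U_g\lesssim\|f_0\|_\infty^p|x|^{-b}+U_h$. Here $[U_h]\lesssim\eta_*^p$, and $\tau|\{|x|^{-b}>\tau\}|^{2/d}\to0$ as $\tau\to\infty$ because $b<2$.

(iii) Let $0<s<1$ and $\tau>(sR_0)^{-2}$. Rescale so that $\tau=1$. Split space at $|x|=s$ and $|x|=1/s$, and use Chebyshev's inequality in the two outer regions. This gives
$$\tau^{d/2}|\{U_f>\tau\}|\lesssim s^d+s^{-br/p-b}\eta_1^r+s^{2^*b/p}A^{2^*}.$$
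Choose $s$ small and then $\eta_1$ small. ∎

Decrease $\eta_*$ so that $\frac12\|h\|^2-\frac1rP(h)\ge\frac14\|h\|^2$ whenever $\|h\|\le2\eta_*$.

For smooth real $a$ with $|\partial^\alpha a|\lesssim\langle x\rangle^{-2-|\alpha|}$ for $1\le|\alpha|\le4$, define $V_a(f)=2\operatorname{Im}\int\bar f\,\nabla a\cdot\nabla f$ and
$$W_a(f)=\int4\operatorname{Re}a_{jl}\bar f_jf_l-\Delta^2a\,|f|^2-\mu\Big(\frac{2p}r\Delta a+\frac{4b}r\frac{x\cdot\nabla a}{|x|^2}\Big)|x|^{-b}|f|^r.$$

**Proposition 5.** Each $u_0\in\dot H^1$ generates a unique maximal solution. It conserves energy and satisfies
$$\frac d{dt}V_a(u)=W_a(u),\qquad\frac d{dt}\int a|u|^2=V_a(u),\tag5$$
where the second identity also requires $|a|\lesssim\langle x\rangle^{-2}$. If $u$ is bounded in $\dot H^1$ and $\omega$-tame near $T_+$ for a fixed $\omega$, then $T_+=\infty$.

*Proof.* Uniqueness follows from (4) and Lemma 4(i),(ii). The same argument applies to bounded, weakly continuous solutions that are uniformly tame.

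For existence, replace $|x|^{-b}$ by $(|x|^2+n^{-2})^{-b/2}$ and take $H^1$ data converging to $u_0$ in $\dot H^1$. Since $p<4/(d-2)$, the subcritical theory [Ca] gives solutions $u_n$. They conserve their energies $E_n$, satisfy the analogues of (5), and exist as long as $\|u_n(t)\|$ stays bounded. By the Brezis–Lieb lemma and dominated convergence, $f_n\rightharpoonup f$ in $\dot H^1$ implies
$$E_n(f_n)=E(f)+E_n(f_n-f)+o(1).\tag6$$

Let $0<\eta\le\eta_*$. We claim that there is $T>0$ such that $\|u_n(t)-u_0\|\le\eta$ for $|t|\le T$ and large $n$. Otherwise, along a subsequence, the first exit times $t_n$ tend to $0$. The bound on $\partial_tu_n$ in $\dot H^{-1}$ gives $u_n(t_n)\rightharpoonup u_0$. Then (6) gives $E_n(u_n(t_n)-u_0)\to0$, although this quantity is at least $\eta^2/4$.

By the Arzelà–Ascoli and Rellich theorems, a subsequence converges weakly at each time to a weakly continuous solution $u$ with $\|u(t)-u_0\|\le\eta$. By (6), $E(u(t))\le E(u_0)$.

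Restart this construction at any $t_1\in(-T,T)$, with arbitrarily small $\eta$, and use uniqueness. It follows that $u$ is strongly continuous at $t_1$ and that $E(u(\cdot))$ has a local maximum there. A continuous function with a local maximum at every point is constant, so energy is conserved. Now (6) gives $u_n(t)\to u(t)$ strongly, and the integrated forms of (5) pass to the limit.

Finally, suppose that $T_+<\infty$ and that $u$ is bounded and uniformly tame near $T_+$. By (4), it has a weak limit at $T_+$. The solution with that datum at time $T_+$ agrees with $u$ just before $T_+$, by Lemma 4(i),(ii). This contradicts maximality. ∎

## 3. Space-time bounds for tame solutions

**Lemma 6.** Let $u$ be a solution on $J$ with $\|u(t)\|\le A$.

(a) If $J$ is bounded and $u$ is $|J|^{-1}$-tame on $J$, then $S_J(u)\le C(A)$.

(b) If $J=[0,\infty)$ and $u$ is $0$-tame on $J$, then $S_J(u)\le C(A)$, $P(u(t))\to0$, and $u$ scatters forward.

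*Proof.* Constants may depend on $A$. By exhaustion and scaling, take $J=[0,1]$ in (a). Put $D_hu=u(\cdot+h)-u$ and
$$c_N=\big\|\min\{(|\xi|/N)^\sigma,N/|\xi|\}\,|\xi|\,\hat u(0)\big\|_2,\qquad\text{so that}\quad\sum_Nc_N^2\lesssim1.$$

*Step 1: time differences.* We claim that, on $J\cap(J-h)$,
$$\|D_hu\|_{L^\infty L^2\cap L^2X}+\|D_hF(u)\|_{L^2X'}\lesssim N^{-1}c_N\qquad(0<h\le N^{-2}\le|J|).\tag7$$
Rescale to $N=1$ and let $\phi=\Pi_{\le1}u(0)$. This function is bounded, hence $C(A)$-tame.

Define $s_\pm$ by $d/s_\pm=\frac{d+2}2\pm\sigma$, so that $1<s_+<2_*<s_-<2$. By Hölder and Sobolev,
$$\|F(\phi)\|_{X'+L^2}\lesssim\|F(\phi)\|_{L^{s_-,\infty}}\lesssim[U_\phi]\,\||\nabla|^{1+\sigma}\phi\|_2\lesssim c_1.$$
Also $\|\Delta\phi\|_2+\|u(0)-\phi\|_2\lesssim c_1$. Apply Lemma 4(i) to $u-\phi$ on $[0,1]$, with $G=-\Delta\phi-\mu F(\phi)$. It gives $\|u(h)-u(0)\|_2\lesssim c_1$. A second application, to $u(\cdot+h)-u$, together with (2), proves (7).

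From now on $h=N^{-2}$ and $v^h=h^{-1}\int_0^hv(\cdot+s)\,ds$. Averaging (1) gives
$$\Delta u^h+\mu F(u)^h=-ih^{-1}D_hu.\tag8$$

*Step 2: proof of (a).* By time reversal it suffices to work on $[0,\frac12]$. Let $g=u+\mu\Delta^{-1}F(u)$, which is bounded in $\dot H^1$.

For $N\ge2$, estimate $g-g^h$ by (7), and $g^h$ by (7) and (8). We get $\|\Pi_Ng\|_{L^2L^{2^*}}\lesssim N^{-1}c_N$. Hence $\nabla\Pi_{>1}g$ is bounded in $L^2L^{2^*}\cap L^\infty L^2$. Interpolation and Sobolev embedding give $\|\Pi_{>1}g\|_{L^q_{t,x}}\lesssim1$.

At each time write $U_u=U_1+U_2$, with $[U_1]\le\varepsilon_*$ and $0\le U_2\le1$. Then
$$u+\mu\Pi_{>1}\Delta^{-1}(U_1u)=\Pi_{>1}g+\Pi_{\le1}u-\mu\Pi_{>1}\Delta^{-1}(U_2u).$$
The last two terms are bounded in $L^q_x$ by $C\|u\|_{2^*}$. The operator $\Pi_{>1}\Delta^{-1}U_1$ has norm at most $C(d)\varepsilon_*$ on both $L^q$ and $L^{2^*}$. A Neumann series gives $\|u(t)\|_q\lesssim1+\|\Pi_{>1}g(t)\|_q$, which proves (a).

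*Step 3: proof of (b).* The bound on $S_J$ follows from (a) on $[0,T]$ as $T\to\infty$.

Let $\alpha_N=\sup_t\|\Pi_Nu(t)\|$, a bounded sequence. Multiplication by $U$ maps $\dot H^{1\pm\sigma}$ to $\dot H^{-1\pm\sigma}$ with norm at most $C(d,b)[U]$. Write $u=(u-u^h)+u^h$ and use (7) and (8). We obtain
$$\alpha_N\le C(A)c_N+C(d,b)\,\varepsilon_*\sum_{N'}\min(N/N',N'/N)^\sigma\alpha_{N'}.$$
Iteration gives $\sum_N\alpha_N^2<\infty$. It therefore suffices to treat each frequency separately.

The function $\Pi_Nu$ lies in $L^q_{t,x}$ and is Lipschitz in time with values in $L^q$. So it tends to $0$ in $L^q$, and hence in $L^\infty$. It is also bounded in $L^r$. Splitting the integral at a large radius gives $P(\Pi_Nu(t))\to0$. Thus $P(u(t))\to0$, and so $F(u(t))\to0$ in $\dot H^{-1}$.

By (7) and (3), $e^{-it\Delta}D_hu(t)$ converges in $L^2$. By Duhamel's formula,
$$\Pi_ND_hu(t)=(e^{ih\Delta}-1)\Pi_Nu(t)+o(1)\quad\text{in }L^2.$$
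The symbol of $e^{ih\Delta}-1$ is bounded away from $0$ on $N/2\le|\xi|\le2N$. Hence $e^{-it\Delta}\Pi_Nu(t)$ converges. ∎

## 4. Chains of bubbles

Let $u$ be a solution with $\|u(t)\|\le A$ on an interval with left endpoint $t_*$. Put $v(t)=e^{i(t-t_*)\Delta}u(t_*)$. Given $\eta>0$, call $(t,R)$ a **bubble** if $m(u(t),R)\ge\eta$. Call a bubble **free** if $m(v(t),R)\ge\eta/2$.

**Lemma 7.** For $\eta\le\eta_0(A)$ there is $M=M(\eta)$ such that, for each bubble $(t,R)$ that is not free, there is a bubble $(t',R')$ with $t'\ge t_*$ and
$$R^2/M\le t-t'\le MR^2,\qquad M^{-2}\le R'/R\le M^2.\tag9$$

*Proof.* Constants depend on $A$ but not on $\eta$. Let $\Omega_\ell=\{\ell/2<|x|\le\ell\}$. Since $d/r'=\frac{d+2}2-\gamma$, Hölder's inequality gives
$$\|F(f)\|_{L^{s_\pm}(\Omega_\ell)}\lesssim\ell^{\pm\sigma}m(f,\ell)^{p+1}.\tag{10}$$

For $\|f\|\le A$ we also have $\|F(f)(\cdot+y)-F(f)\|_{s_+}\lesssim|y|^\sigma$. To see this, scale to $|y|=1$. The region $|x|\le4$ is handled by summing (10). On $\Omega_\ell$ with $\ell\ge8$, the difference is bounded by
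$$C\ell^{-b-1}|f|^{p+1}+C\ell^{-b}(|f|+|f(\cdot+y)|)^p\,|f(\cdot+y)-f|.$$
Since $\|f(\cdot+y)-f\|_r\lesssim1$, its $L^{s_+}$ norm is $O(\ell^{\sigma-1}+\ell^{\sigma-\gamma})$. This is summable over dyadic $\ell$. It follows that
$$\|\Pi_{>1/N}F(f)\|_{s_+}\lesssim N^\sigma.\tag{11}$$

Normalize $t=0$, $R=1$. Take a dyadic $N\sim\eta^{-2/\sigma}$, and put $M=N^3$ and $\Pi=\Pi_{\le N}\Pi_{>1/N}$. Suppose that no bubble satisfies (9). The function
$$z=u(0)-v(0)=i\mu\int_{t_*}^0e^{-is\Delta}F(u(s))\,ds$$
has $\|z\|\le2A$ and $\|z\|_{L^r(B_1)}\ge\eta/2$. Bernstein's inequality gives $\|(1-\Pi)z\|_{L^r(B_1)}\lesssim N^{-\sigma}$.

To estimate $\Pi z$ in $L^r(B_1)$, note that $s_\pm'\ge r$ and $\|e^{is\Delta}\|_{L^{s_\pm}\to L^{s_\pm'}}\lesssim|s|^{-1\mp\sigma}$. We split the time integral into three parts.

* The times $|s|\le1/M$ contribute $O(N^2/M)$, because $F(u)$ is bounded in $\dot H^{-1}$.
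* The times $|s|\ge M$ contribute $O(N^\sigma M^{-\sigma})$, by (11).
* For $1/M\le|s|\le M$, (10) bounds the norm of the integrand by
$$\frac C{|s|}\sum_{\ell\in2^{\mathbb Z}}\min\Big(\frac\ell{|s|},\frac{|s|}\ell\Big)^\sigma m(u(s),\ell)^{p+1}\lesssim\frac{\eta^{p+1}+M^{-\sigma}}{|s|}.$$

Altogether $\eta\lesssim\eta^2+\eta^{p+1}\log(1/\eta)$, which is false for small $\eta$. ∎

The set $u([t_*,t])$ is compact in $\dot H^1$, so the radii of bubbles in $[t_*,t]$ are bounded below. Iterating Lemma 7 therefore terminates. Thus **every bubble starts a finite chain** $(t_j,R_j)_{j=0}^n$ of bubbles, with consecutive terms related by (9), **whose last term is free**.

By (4), there is $c_*=c_*(A,\eta)\le1/M$ such that $m(u(\cdot),R)$ and $m(v(\cdot),R)$ change by at most $\eta/4$ in time $c_*R^2$. In particular,
$$m(u(t),R_j)\ge\eta/2\quad\text{on a proportion at least }c_*/M\text{ of }[t_{j+1},t_j].\tag{12}$$

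## 5. Proof of Theorem 2

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R>0$ and $\Gamma\ge1$, define
$$\chi(x)=\chi_0\big(\Gamma^{-1}\log(|x|/R)\big),\qquad\nabla a=2x\chi^2,\qquad a(0)=0.\tag{13}$$
Then $|x|^j|\nabla^j\chi|\lesssim1/\Gamma$ for $j=1,2,3$. For $\|f\|\le A$, Hardy's inequality gives $|V_a(f)|\lesssim e^{2\Gamma}R^2\|f\|^2$ and
$$W_a(f)=8\|\chi f\|^2-8\mu\int\chi^2|x|^{-b}|f|^r+O_A(1/\Gamma).$$
The integral is at most $P(f)^{p/r}P(\chi f)^{2/r}\le(P(f)/k)^{p/r}\|\chi f\|^2$. Hence
$$W_a(f)\ge8\big(1-(P(f)/k)^{p/r}\big)\|\chi f\|^2-C(A)/\Gamma.\tag{14}$$
When $\mu=-1$, the factor in parentheses can be replaced by $1$.

It suffices to treat $I=[t_*,T)$. Energy conservation gives $\|u(t)\|\le A(E_0)$ on $I$. Fix $\eta=\min(\eta_0(A),\eta_1(A))$. Constants in this section depend only on $A$ and $\delta$.

*Step 1: a block of a chain is dominated by its largest scale.* A *block* is a nonempty set of consecutive indices in $\{0,\dots,n-1\}$. Let $R$ be its largest radius, and let $\tau$ be the length of the union of its intervals $[t_{j+1},t_j]$.

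We have $\|\chi u\|\gtrsim m(u,R_j)$ whenever $R_j\le R$. Integrating (14) and using (12) therefore gives
$$(c-C/\Gamma)\tau\lesssim e^{2\Gamma}R^2.$$
Fixing $\Gamma$ large, we get $\tau\le C_1R^2$. Since $\tau\ge M^{-1}\sum R_j^2$, at most $C_2$ indices of the block have $R_j>R/2$.

*Step 2: few scales are relevant at one time.* Fix $t\in I$, and suppose $|t-t_j|\le C_1R_j^2$. Interpolation with $L^{2^*}$ gives $\|u(t_j)\|_{L^2(B_{R_j})}\gtrsim R_j$.

For a bump function $\zeta$, (5) shows that $\|\zeta(\cdot/\ell)u\|_2$ is Lipschitz in time with constant $O(1/\ell)$. Taking $\ell$ to be a large multiple of $R_j$, we get $\|u(t)\|_{L^2(B_{CR_j})}\gtrsim R_j$. Also $\|u(t)\|_{L^2(B_s)}\lesssim s$ for every $s$. Hence
$$\int_{cR_j<|x|<CR_j}\frac{|u(t)|^2}{|x|^2}\gtrsim1.$$
By Hardy's inequality, these radii $R_j$ lie in at most $C_3$ intervals $[2^l,2^{l+1})$.

*Step 3: chains have bounded length.* Start with the full block and delete the indices whose radius exceeds half the maximum. At most $C_2+1$ blocks remain. Repeat the procedure in each of them.

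Consider a nested sequence of blocks produced in this way, and choose a time $t$ belonging to the innermost one. By Step 1, the bubble of largest radius in each block satisfies the hypothesis of Step 2. These radii lie in distinct dyadic intervals. So the nesting depth is at most $C_3$, and $n\le(C_2+1)^{C_3}$.

*Step 4: counting free bubbles.* To a free bubble $(s,\ell)$ attach the box
$$\{(t,R):|t-s|\le c_*\ell^2,\ \ell\le R\le2\ell\}.$$
On this box $m(v(t),R)\ge\eta/8$. The box has measure $\sim1$ for $R^{-3}\,dR\,dt$.

Since $m(f,R)^q\lesssim R^2\|f\|_q^q$, the set where $m(v(t),R)\ge\eta/8$ has measure $\lesssim S_{\mathbb R}(v)\lesssim1$. So a maximal family of free bubbles $(s_i,\ell_i)$ with disjoint boxes has bounded size. By maximality, Step 3 and (9), every bubble $(t,R)$ satisfies
$$R\ge\ell_i/C_4,\qquad|t-s_i|\le C_4\ell_i^2\qquad\text{for some }i.$$

By Lemma 4(iii), $u(t)$ is $\omega(t)$-tame, where
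$$\omega(t)=C\max_i\ell_i^{-2}1_{\{|t-s_i|\le C_4\ell_i^2\}}$$
and an empty maximum is $0$. If $T=T_+$, Proposition 5 now gives $T_+=\infty$. Moreover, $I$ splits into boundedly many intervals $J$ on whose interiors $u$ is $|J|^{-1}$-tame, or $0$-tame if $J$ is unbounded. Lemma 6 completes the proof. ∎

## 6. The no-return estimate

From now on $\mu=1$. Since $r>2$, the energy is $C^2$ on $\dot H^1$. For $h=h_1+ih_2$,
$$E(Q+h)-E(Q)=\tfrac12\|h\|^2-\tfrac12\int U_Q\big((p+1)h_1^2+h_2^2\big)+o(\|h\|^2).\tag{15}$$
We have $U_Q\le s|x|^{-2}+C_s$ for every $s>0$. By Hardy's inequality, there is therefore $\delta_0>0$ such that, for $\|h\|\le\delta_0$ and any $g\in\dot H^1$,
$$\|h\|^2\lesssim(E(Q+h)-E(Q))_++\|g\|^2+\|h-g\|_2^2.\tag{16}$$
When $\rho(f)$ is small, the distance is attained, because elements of $\mathcal M$ tend weakly to $0$ as their scale tends to $0$ or $\infty$.

Call $f$ **admissible** if $E(f)-E(Q)\le\min(\varepsilon_0,c_0\rho(f)^2)$.

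**Lemma 8.** If $\varepsilon_0,c_0>0$ are small, every admissible $f$ satisfies $|P(f)-k|\gtrsim\rho(1+\rho)$, where $\rho=\rho(f)$. If also $P(f)>k$, then $-K(f)\gtrsim\rho(1+\rho)$.

*Proof.* Suppose first that $\rho$ is small. By symmetry, $f=Q+h$ with $\|h\|=\rho$ and $h\perp iQ,\Lambda Q$ for the real $\dot H^1$ inner product. Write $h=\alpha Q+h^\perp$ with $\alpha\in\mathbb R$ and $h^\perp\perp Q$. Nondegeneracy and (15) give
$$c_0\rho^2\ge-\tfrac{pk}2\alpha^2+c\|h^\perp\|^2-o(\rho^2).$$
So $|\alpha|\gtrsim\rho$. Since $P(f)-k=rk\alpha+o(\rho)$, the first claim follows in this case.

Next, if $E(f_n)\le E(Q)+o(1)$ and $P(f_n)\to k$, the sharp inequality forces $\|f_n\|^2\to k$, and hence $\rho(f_n)\to0$. So $|P-k|\gtrsim1$ when $\rho$ is not small, provided $\varepsilon_0$ is small. For large $\rho$, we have $P=\frac r2\|f\|^2-rE\gtrsim\rho^2$.

The last claim follows from $K=2(E-E(Q))-\frac pr(P-k)$, after decreasing $\varepsilon_0$ and $c_0$. ∎

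We control exterior errors by an exterior Hardy mass. This device is used for radial solutions with $b=0$ and $E\le E(Q)$ by Ma–Miao–Yang–Zhang–Zheng [MMYZZ], following Merle and Raphaël. Fix a smooth radial $\psi$ with $0\le\psi\le|x|^{-2}$, equal to $0$ on $B_{1/2}$ and to $|x|^{-2}$ outside $B_1$. Put
$$\psi_R=R^{-2}\psi(\cdot/R),\qquad H_R(f)=\int\psi_R|f|^2.$$
By Hölder and Sobolev,
$$\int_{|x|>R}|x|^{-b}|f|^r\lesssim H_R(f)^{b/2}\|f\|^{dp/2}.\tag{17}$$
Here $dp/2\le2$ exactly when $b\ge4/d$. For radial $f$, integration from infinity gives $|x|^{d-2}|f(x)|^2\lesssim H_R(f)^{1/2}\|f\|$ for $|x|>R$. The left side of (17) is then $\lesssim H_R(f)^{1+p/4}\|f\|^{p/2}$, and $p<4$.

Now suppose that $a=|x|^2$ on $B_R$, that $\nabla^2a\le2I$, and that $|\partial^\alpha a|\lesssim|x|^{2-|\alpha|}$. The weight (13) has these properties uniformly in $\Gamma$. Under (H$_A$), the preceding bounds give
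$$W_a(u)\le8K(u)+CH_R(u)^{b/2}\|u\|^2\qquad\text{if }\|u\|^2\ge k\text{ and }H_R(u)\le1.\tag{18}$$

Write $\rho(t)=\rho(u(t))$.

**Proposition 9 (no return).** There are $\delta_*>0$ and $C_*\ge1$ with the following property. Let $u$ be a solution on $[t_1,t_2]$ such that each $u(t)$ is admissible and $\rho(t)>0$. By Lemma 8, $P(u)-k$ has constant sign. If the sign is positive, assume (H$_A$) and allow the constants to depend on $A$.

Suppose $\rho_i:=\rho(t_i)\le\delta_*$ for $i=1,2$. Let $Q_1\in\mathcal M$ be nearest to $u(t_1)$, with scale $\lambda$. Then
$$\int_{t_1}^{t_2}\rho(t)\,dt\le C_*\lambda^2(\rho_1+\rho_2),\qquad\sup_{[t_1,t_2]}\|u(t)-Q_1\|\le C_*(\rho_1+\rho_2).\tag{19}$$

*Proof.* Normalize $Q_1=Q$. Put
$$L=\int_{t_1}^{t_2}\rho(1+\rho)\,dt,\qquad R^2=B(1+L),$$
and use the weight (13). The constants are chosen in this order: $\delta_1$ small, $\nu$ small, $B$ and $\Gamma$ large, and $\delta_*<\delta_1$ small.

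*Step 1: the exterior Hardy mass stays small.* Every quadratic form $V_a$ vanishes on $\mathcal M$, and $|\nabla\psi_R|\lesssim R^{-2}|x|^{-1}$. So (5) gives $|\frac d{dt}H_R(u)|\lesssim R^{-2}\rho(1+\rho)$. Hence, on $[t_1,t_2]$,
$$H_R(u(t))\le C\big(H_R(Q)+\delta_*^2+B^{-1}\big)\le\nu.\tag{20}$$

*Step 2: times with $\rho(t)\le\delta_1$.* Let $Q_t\in\mathcal M$ be nearest to $u(t)$, with scale $\lambda_t$. By (20),
$$\||x|^{-1}Q_t\|_{L^2(|x|>R)}\le\sqrt\nu+C\delta_1.$$
So $R/\lambda_t$ is as large as we wish if $\delta_1$ and $\nu$ are small. Consequently
$$\beta:=\|\nabla Q_t\|_{L^2(|x|>R)}+\||x|^{-1}Q_t\|_{L^2(|x|>R)}+\||x|^{-\gamma}Q_t\|_{L^r(|x|>R)}$$
is as small as we wish.

The functional $W_a-8K$ is an integral over $|x|>R$. It vanishes at $Q_t$, because $K(Q_t)=0$ and $Q_t$ is stationary. Therefore, uniformly in $\Gamma$,
$$|W_a(u)-8K(u)|\lesssim(\beta+\rho)\rho.$$
If $P>k$, then $-K\gtrsim\rho$ by Lemma 8. If $P<k$, then $K\ge\|u\|^2(1-(P/k)^{p/r})\gtrsim\rho$. At these times we thus have
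$$\operatorname{sgn}(k-P)\,W_a(u)\gtrsim\rho(1+\rho).$$

*Step 3: times with $\rho(t)>\delta_1$, when $P>k$.* Here $\|u\|^2>k$ and $\rho(1+\rho)\gtrsim\delta_1\|u\|^2$. For small $\nu$, Lemma 8, (18) and (20) give $-W_a(u)\gtrsim\rho(1+\rho)$.

*Step 4: times with $\rho(t)>\delta_1$, when $P<k$.* In this case $\|u\|^2\le k+2\varepsilon_0$. Fix $\eta\le m(Q,1)/2$ for which Lemma 7 applies with this bound. This $\eta$ is independent of $\delta_1$, so we may assume that $\|h\|\le\delta_1$ implies $\sup_\ell m(h,\ell)\le\eta/4$.

Let $(\tau_-,\tau_+)$ be a component of $\{\rho>\delta_1\}$. Then $\rho(\tau_\pm)=\delta_1$. We claim that
$$P(u(t))\ge(\eta/2)^r\quad\text{on a proportion at least }c(d,b)>0\text{ of }(\tau_-,\tau_+).\tag{21}$$

Both $(\tau_\pm,\lambda_{\tau_\pm})$ are bubbles. Take $t_*=\tau_-$ in Section 4, and follow the chain starting at $(\tau_+,\lambda_{\tau_+})$. It ends at a free bubble $(s,\ell)$. On $[s,\tau_+]$, the claimed proportion follows from (12).

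Since $(s,\ell)$ is free, $m(e^{i(s-\tau_-)\Delta}Q_{\tau_-},\ell)\ge\eta/4$. But $\|e^{it\Delta}Q\|_{2^*}\to0$ as $t\to\infty$, so $s-\tau_-\lesssim\lambda_{\tau_-}^2$. Also $m(u(t),\lambda_{\tau_-})\ge\eta/2$ for a time $c_*\lambda_{\tau_-}^2$ after $\tau_-$. This gives the claimed proportion on $[\tau_-,s]$, and proves (21).

For small $\nu$, (17) and (20) show that $P(\chi u)\gtrsim1$ at the times in (21). Hence $\|\chi u\|\gtrsim1$ at those times. Lemma 8 gives $k-P\gtrsim\delta_1$ on the whole component. For large $\Gamma$, (14) now yields
$$\int_{\tau_-}^{\tau_+}W_a(u)\,dt\ge(c\delta_1-C/\Gamma)(\tau_+-\tau_-)\gtrsim\delta_1\int_{\tau_-}^{\tau_+}\rho(1+\rho)\,dt.$$

*Step 5: conclusion.* Add the contributions of Steps 2–4. Since $V_a$ vanishes on $\mathcal M$,
$$\delta_1L\lesssim|V_a(u(t_2))-V_a(u(t_1))|\lesssim e^{2\Gamma}B(1+L)(\rho_1+\rho_2).$$
For small $\delta_*$, the term containing $L$ on the right can be absorbed. Thus $L\lesssim\rho_1+\rho_2$, which is the first bound in (19).

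Let $h=u-Q$. As long as $\|h\|\le\delta_0$, (2) gives $\|\partial_tu\|_{\dot H^{-1}}=\|\Delta u+F(u)\|_{\dot H^{-1}}\lesssim\rho$. Therefore
$$\|h(t)-h(t_1)\|_2^2\lesssim(\|h(t)\|+\rho_1)L.$$
Apply (16) with $g=h(t_1)$, and recall that $E-E(Q)\le c_0\rho_1^2$. This gives $\|h(t)\|\lesssim\rho_1+\rho_2$. For small $\delta_*$, a continuity argument extends this bound to all of $[t_1,t_2]$. ∎

The next lemma is the analogue for (1) of a blow-up criterion in [MMYZZ].

**Lemma 10.** If (H$_A$) holds and $K(u(t))\le-c\|u(t)\|^2<0$ on $[0,T_+)$, then $T_+<\infty$.

*Proof.* Suppose $T_+=\infty$. Since $K<0$, the sharp inequality gives $\|u\|^2>k$. Energy conservation then gives $P(u)\lesssim_E\|u\|^2$.

Choose a radial $0\le a_1\in C_c^\infty$ with $a_1=|x|^2$ on $B_1$ and $\nabla^2a_1\le2I$. It suffices to take a radial derivative with slope at most $2$ that is first positive, then negative, and has integral zero. Put $Y(t)=\int R^2a_1(x/R)|u|^2$ and $H(t)=H_R(u(t))$.

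As $R\to\infty$, we have $\|u_0\|_{L^2(B_R)}=o(R)$. Together with Hardy's inequality, this gives
$$Y(0)=o(R^4),\qquad Y'(0)=o(R^2),\qquad H(0)=o(1),\qquad H'(0)=o(R^{-2}).$$
By (5), $|H''|\lesssim R^{-4}\|u\|^2$.

As long as $H$ is below a small fixed constant, (18) gives $Y''\le-c\|u\|^2$. Since $Y\ge0$, for such $t\le R^2$ we have
$$\int_0^t(t-s)\|u(s)\|^2\,ds=o(R^4),\qquad\text{and hence}\qquad H(t)=o(1).$$
By continuity, these bounds hold up to $t=R^2$. There the integral is at least $kR^4/2$, a contradiction. ∎

## 7. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Put $\theta=\kappa/\sqrt{c_0}$ and $C=2C_*/\sqrt{c_0}$. Take $\varepsilon\le\varepsilon_0$ so small that $\theta<\delta_*$. Then $u(t)$ is admissible whenever $\rho(t)\ge\theta$.

Let $\theta<\theta'\le\delta_*$, and suppose $\rho(t_0)>2C_*\theta'$. Let $J$ be the component of $\{\rho>\theta'\}$ containing $t_0$. On $J$, the quantity $P-k$ has constant sign and $|P-k|\gtrsim\theta'$. Proposition 9 gives:

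> $(*)$ If $P(u(t_0))<k$, or if (H$_A$) holds on $J$, then $J$ extends to $T_-$ or to $T_+$.

Indeed, otherwise $\rho=\theta'$ at both ends of $J$, and (19) gives $\rho(t_0)\le2C_*\theta'$.

(a) We have $P(u_0)<k$ and $\rho(0)\ge\|Q\|-\|u_0\|>2C_*\theta'$ for some $\theta'$ as above. By $(*)$, $P\le k-c\theta'$ on $[0,T_+)$ or on $(T_-,0]$. Theorem 2 gives scattering in that direction.

If $E<E(Q)$, every $u(t)$ is admissible, and $\rho(t)$ is bounded below by (15). Lemma 8 and Theorem 2 then apply in both directions.

(b) There are $\theta'$ and $t_n\to T_+$ with $P(u(t_n))<k$ and $\rho(t_n)>2C_*\theta'$. By $(*)$, either one of the corresponding components reaches $T_+$, or all of them reach $T_-$ and so cover the lifespan. In both cases $P\le k-c\theta'$ near $T_+$, and Theorem 2 applies.

(c) Suppose $\limsup\rho(t)>C\kappa$. Choose $\theta'$ and $t_n\to T_+$ with $\rho(t_n)>2C_*\theta'$. By $(*)$, each corresponding component contains $0$ or reaches $T_+$. Hence $\rho>\theta'$ near $T_+$.

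If $P<k$ there, then $u$ scatters by Theorem 2. If $P>k$, Lemma 8 gives $K\le-c\theta'\|u\|^2$ there, and Lemma 10 gives $T_+<\infty$. ∎

**Proof of Theorem 3.** *Upper bound.* Every $u(t)$ is admissible and has $P<k$. By (15), $\rho(t)\gtrsim\sqrt\epsilon$. The solution scatters in both directions, so $P(u(t))\to0$ as $|t|\to\infty$.

Put $\delta=\min(\delta_*,\eta_*)/(2C_*)$, decreasing $\delta_*$ if necessary. Let $[t_1,t_2]$ be the convex hull of the compact set $\{\rho\le\delta\}$. Outside it, or everywhere if that set is empty, $P\le k-c\delta$. Theorem 2 bounds this part of $S_{\mathbb R}(u)$ independently of $\epsilon$.

Normalize $Q_1=Q$. By (19), $\|u-Q\|\le\min(\delta_*,\eta_*)$ on $[t_1,t_2]$. Lemmas 4(ii) and 6(a) give
$$S_{[t_1,t_2]}(u)\lesssim1+t_2-t_1.$$
The nearest points of $\mathcal M$ have scale $\sim1$ on this interval, and Proposition 9 applies to each subinterval.

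Let $t_0$ be the midpoint, $T=(t_2-t_1)/2$ and $G(\tau)=\int_{t_0-\tau}^{t_0+\tau}\rho\,dt$. Then $G\lesssim G'$ on $[0,T]$, and $G(T)\lesssim1$. If $T\ge1$, then also $G(1)\gtrsim\sqrt\epsilon$. So $\sqrt\epsilon\,e^{cT}\lesssim1$, and $T\lesssim\log(1/\epsilon)$.

*Lower bound.* The quadratic form in (15) is negative at $h=Q$. Choose a real $\phi\in C_c^\infty$ so close to $Q$ that the form is negative at $\phi$ and $\langle\phi,Q\rangle_{\dot H^1}>0$. Let $u_0=Q-s\phi$ with $s=C'\sqrt\epsilon$ and $C'$ large. For small $\epsilon$, we have $\|u_0\|<\|Q\|$ and $E(u_0)\le E(Q)-\epsilon$.

As long as $\|u-Q\|\le\min(\delta_0,\eta_*)$, (16) and Lemma 4(i),(ii) give
$$\|u(t)-Q\|\lesssim\|u(t)-Q\|_2\lesssim se^{Ct}.$$
By continuity, $\|u(t)-Q\|\le s^{1/2}$ for $0\le t\le c\log(1/s)$. At these times $\|u(t)\|_q\gtrsim\|u(t)\|_{L^{2^*}(B_1)}\gtrsim1$. Hence $S_{\mathbb R}(u)\gtrsim\log(1/\epsilon)$. ∎
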